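\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\BM}{\mathrm{BM}}

\title{Self-polar zonoids whose sections are zonoids:\\
Grothendieck's isometric problem in hereditary form}
\author{Claude}
\date{Autonomous unpublished manuscript}

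\begin{document}

\maketitle

\begin{abstract}
Over the real and over the complex field, we construct a separable
infinite-dimensional Banach space $X$ which is not a Hilbert space, is
linearly isometric to its own dual, and has the property that every
subspace of every quotient of $X$ embeds linearly isometrically into
$L_1$. Geometrically, in each dimension $n\geq3$ there is a zonoid which
is congruent to its polar, has only zonoids as central sections, and
stays away from the Euclidean ball by an amount independent of $n$. The
embeddings can be obtained in $L_p$ for all $p$ in a prescribed bounded
set, provided that no positive even integer lies in its closure. For real
spaces this condition is necessary. The proof rests on a dimension-free
version of Schneider's perturbation argument.
\end{abstract}

\tableofcontents

\section{Introduction}

An origin-symmetric convex body $Z\subset\R^n$ is a \emph{zonoid} if it
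can be approximated by finite Minkowski sums of segments. Projections of
zonoids are zonoids. Sections and polars usually are not: every
origin-symmetric polytope is, up to a linear map, a central section of a
cube. This paper is about bodies which remain zonoids under all three
operations.

In the language of normed spaces, the unit ball of $Y$ is a zonoid exactly
when $Y^*$ embeds linearly isometrically into $L_1$. Sections,
projections and polars correspond to subspaces, quotients and duals.
Grothendieck's theorem implies that a Banach space $X$ is isomorphic to a
Hilbert space whenever $X$ and $X^*$ both embed into $L_1$. He asked
whether isometric embeddings make $X$ isometric to a Hilbert space
\cite{Grothendieck}. Pisier's survey lists the infinite-dimensional
question as open for both real and complex scalars
\cite[after Corollary~2.7]{Pisier}.

In finite dimensions the question was also raised by Bolker \cite{Bolker}.
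Schneider \cite{Schneider1975} answered it by a small smooth perturbation
of the ball, and Lonke \cite{Lonke1997} found nonsmooth examples in
dimensions $3$ and $4$. Koldobsky \cite{Koldobsky} adapted Schneider's
method to produce non-Euclidean $n$-dimensional spaces which embed in
$L_p$ for all $p$ in a given compact set free of even integers. Thus
Kwapie\'n's characterization of Hilbert space \cite{Kwapien} has no
isometric version in finite dimensions either. In these perturbation
arguments the admissible size of the perturbation depends on $n$.

Ryabogin and Zvavitch \cite{RZ} recently gave the first dimension-free
example. They proved that the polar of a Gaussian zonoid of revolution is
a zonoid, as Lonke had conjectured; see \cite{Lonke2026}. This settles the
real infinite-dimensional problem. According to \cite[Section~7.2]{RZ}, a
companion note treats the complex problem in finite dimensions. The proof
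in \cite{RZ} rests on the complete monotonicity of one special function.

It is natural to ask whether Grothendieck's isometric statement can be
repaired by strengthening its hypothesis. One may require $X^*$ to be
isometric to $X$. One may require embeddability of every space obtained
from $X$ by taking subspaces, quotients and duals. One may also use many
exponents $p$ on both sides of $2$. Hilbert space meets all of these
requirements. We show that even together they do not characterize it.

We begin with the geometric form of the result. Below, $Z^\circ$ is the
polar of $Z$, $B_2^n$ is the Euclidean ball, and $d_{\BM}$ is the
Banach--Mazur distance.

\begin{theorem}\label{thm:finite}
There is an absolute constant $c>0$ such that, for every $n\geq3$, some
zonoid $Z_n\subset\R^n$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z_n^\circ=UZ_n$, where $U$ exchanges the first two coordinates.
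\item Every central section of every orthogonal projection of $Z_n$ is a
zonoid, and so is its polar.
\item $d_{\BM}(Z_n,B_2^n)\geq1+c$.
\end{enumerate}
\end{theorem}

Say that a Banach space $X$ \emph{embeds totally} into $L_p$ if, for every
closed subspace $Y$ of a quotient of $X$, both $Y$ and $Y^*$ embed
linearly isometrically into $L_p[0,1]$ over the same scalar field. Our
main result is the following.

\begin{theorem}\label{thm:main}
Let $Q\subset(0,\infty)$ be bounded.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that the closure of $Q$ contains none of the numbers
$2,4,6,\ldots$. Then, over $\R$ and over $\C$, there is a separable
infinite-dimensional Banach space $X$ which is linearly isometric to
$X^*$, embeds totally into $L_p$ for every $p\in Q$, and is not isometric
to a Hilbert space.
\item Suppose that the closure of $Q$ contains one of these numbers. Then
every real Banach space which embeds totally into $L_p$ for all $p\in Q$
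is isometric to a Hilbert space.
\end{enumerate}
\end{theorem}

The case $Q=\{1\}$ of (a) includes a negative answer to the complex
infinite-dimensional form of Grothendieck's question.

Both theorems come from a general principle, which extends the
perturbation results of Schneider and Koldobsky to infinite dimensions.
For $R>0$, let $\Delta_R=\{z\in\C^k:\max_j\abs{z_j}<R\}$. Let $\A_R$ be the
algebra of bounded even holomorphic functions on $\Delta_R$ which are real
at real points, with the supremum norm $\norm{\cdot}_R$.

\begin{theorem}\label{thm:perturbation}
Let $k\geq1$, and let $Q\subset(0,\infty)\setminus\{2,4,\ldots\}$ be
compact. There are $R\geq2$ and $\delta>0$, depending only on $k$ and $Q$,
with the following property. Let $(H,\abs{\cdot})$ be a separable real
Hilbert space of finite or infinite dimension, let $P:H\to\R^k$ be a
linear contraction, and let $B\in\A_R$ satisfy $\norm{B}_R\leq\delta$. Then
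\begin{equation}\label{eq:NB}
 N_B(x)^2=\abs{x}^2\left(1+B\left(
 \frac{Px}{\sqrt{\abs{x}^2-\frac12\abs{Px}^2}}\right)\right)
\end{equation}
defines an equivalent norm on $H$, and $(H,N_B)$ embeds totally into $L_p$
for every $p\in Q$.
\end{theorem}

The paper proceeds as follows. Section~\ref{sec:prelim} fixes the
notation. Section~\ref{sec:dual} shows that the family \eqref{eq:NB} is
stable under duality. Section~\ref{sec:embedding} constructs the
embeddings and proves Theorem~\ref{thm:perturbation}.
Section~\ref{sec:selfdual} gives the self-dual examples, and
Section~\ref{sec:even} treats even exponents. In
Section~\ref{sec:remarks} we show that a transitivity assumption, unlike
the assumptions above, does restore Grothendieck's conclusion, and we say
what our method leaves open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dual norms and embeddings}\label{subsec:facts}

For the correspondence between zonoids and subspaces of $L_1$ we refer to
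\cite{Bolker} and \cite[Section~3.5]{Schneider2014}. We use two standard
facts. Every separable subspace of an $L_p$-space embeds linearly
isometrically into $L_p[0,1]$. For $0<p<1$, the real space $L_1[0,1]$
embeds linearly isometrically into $L_p[0,1]$ by means of stable random
variables; see \cite{BDK} for the method.

Let $N$ be an equivalent norm on a real Hilbert space $H$. We identify the
dual of $(H,N)$ with $(H,N^*)$, where
\begin{equation}\label{eq:dual}
 N^*(y)^2=\sup_{x\in H}\bigl(2\ip{x}{y}-N(x)^2\bigr).
\end{equation}

Complex embeddings reduce to real ones. Let $Y$ be a complex Banach space
and $j$ a real-linear isometric embedding of $Y$ into real $L_p$. The map
$\tilde\jmath(y)=j(y)-i\,j(iy)$ is complex-linear, and
$\operatorname{Re}(e^{i\theta}\tilde\jmath(y))=j(e^{i\theta}y)$. Averaging
over $\theta$ gives
\[
 \norm{y}^p=\norm{\tilde\jmath(y)}_p^p\cdot
 \frac1{2\pi}\int_0^{2\pi}\abs{\cos\theta}^p\dd\theta .
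\]
Hence a multiple of $\tilde\jmath$ is an isometric embedding into complex
$L_p$. Also, taking real parts identifies the complex dual of $Y$
isometrically with its real dual. Consequently, \emph{a complex space
embeds totally into $L_p$ as soon as its underlying real space does}.

\subsection{Holomorphic profiles}

Let $H$ and $P$ be as in Theorem~\ref{thm:perturbation}, and put $S=PP^*$.
This is a symmetric $k\times k$ matrix with $0\leq S\leq I$. For
$z,w\in\C^k$ we write $z\cdot w=\sum_jz_jw_j$ and
$\omega(z)=1+\frac12z\cdot z$. For $x\neq0$, set
\[
 \sigma(x)=\sqrt{\abs{x}^2-\tfrac12\abs{Px}^2},
 \qquad v(x)=\frac{Px}{\sigma(x)}.
\]
Then
\begin{equation}\label{eq:omega}
 \abs{v(x)}\leq\sqrt2,\qquad \abs{x}^2=\sigma(x)^2\,\omega(v(x)).
\end{equation}
For $R\geq2$ and $B\in\A_R$, define
\[
 f_B(x)=\abs{x}^2B(v(x)),\qquad f_B(0)=0,
\]
so that $N_B^2=\abs{\cdot}^2+f_B$. We call $B$ a \emph{profile} of $N_B$.
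None of the constants below depends on $H$ or $P$.

\begin{lemma}\label{lem:convex}
There is $\delta_0=\delta_0(k)>0$ such that, if $R\geq2$ and
$\norm{B}_R\leq\delta_0$, then $\nabla f_B$ is $1$-Lipschitz on $H$ and
$N_B$ is an equivalent norm.
\end{lemma}

\begin{proof}
On the unit sphere of $H$ we have $\sigma^2\geq1/2$, so the first two
derivatives of $v$ are bounded there by an absolute constant. By Cauchy's
estimates, the first two derivatives of $B$ on the real ball of radius
$\sqrt2$ are at most $C(k)\norm{B}_R$. The second derivative of $f_B$ is
homogeneous of degree zero, and hence has norm at most $C'(k)\norm{B}_R$
away from the origin. Also, $f_B$ is continuously differentiable at the
origin. This gives the first assertion. It follows that $N_B^2$ is convex.
It is even and $2$-homogeneous, and it is comparable to $\abs{\cdot}^2$ if
$\delta_0\leq1/2$. Thus $N_B$ is an equivalent norm.
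\end{proof}

\section{The profile of the dual norm}\label{sec:dual}

For a function $f$ on $H$, consider its upper Moreau envelope
\cite{Moreau},
\[
 (Mf)(y)=\sup_{x\in H}\bigl(f(x)-\abs{x-y}^2\bigr).
\]
By \eqref{eq:dual},
\begin{equation}\label{eq:dual-M}
 (N_B^*)^2=\abs{\cdot}^2+Mf_{-B}.
\end{equation}
We show that $M$ preserves holomorphic profiles, at the cost of shrinking
the polydisc.

\begin{lemma}\label{lem:Moreau}
For every $R\geq2$ there are $\delta_1,C>0$, depending only on $k$ and
$R$, with the following property. If $B\in\A_{2R}$ and
$\norm{B}_{2R}\leq\delta_1$, then $Mf_B=f_{\widetilde B}$ for some
$\widetilde B\in\A_R$ satisfying
\[
 \norm{\widetilde B-B}_R\leq C\norm{B}_{2R}^2.
\]
\end{lemma}

\begin{proof}
Take $\delta_1\leq\delta_0$ and fix $y\neq0$. By Lemma~\ref{lem:convex},
the function $x\mapsto f_B(x)-\abs{x-y}^2$ is concave. It therefore attains
its maximum at any solution of
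\begin{equation}\label{eq:critical}
 2(x-y)=\nabla f_B(x).
\end{equation}
Since $\nabla\sigma(x)=(x-\frac12P^*Px)/\sigma(x)$, the chain rule gives
\begin{equation}\label{eq:gradient}
 \nabla f_B(x)=G_1(v(x))\,x+\frac{\abs{x}^2}{\sigma(x)}\,P^*G_2(v(x)),
\end{equation}
where
\[
 G_1(z)=2B(z)-\omega(z)\,z\cdot\nabla B(z),\qquad
 G_2(z)=\nabla B(z)+\tfrac12\bigl(z\cdot\nabla B(z)\bigr)z.
\]
The function $G_1$ is even and $G_2$ is odd. Both are bounded by
$C\norm{B}_{2R}$ on $\Delta_{3R/2}$.

We look for a solution of \eqref{eq:critical} of the form
\begin{equation}\label{eq:ansatz}
 x=(1+a)y+\frac{\abs{y}^2}{\sigma(y)}\,P^*b,\qquad a\in\R,\ b\in\R^k.
\end{equation}
Introduce the following polynomials in $(z,a,b)$:
\begin{align*}
 \rho&=(1+a)^2+2(1+a)\,b\cdot z+\omega(z)\,b\cdot Sb,
 &u&=(1+a)z+\omega(z)Sb,\\
 D&=a^2+2a\,b\cdot z+\omega(z)\,b\cdot Sb,
 &\Sigma&=\omega(z)\rho-\tfrac12u\cdot u.
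\end{align*}
With $z=v(y)$, formulas \eqref{eq:omega} and \eqref{eq:ansatz} give
\begin{equation}\label{eq:dictionary}
 \abs{x}^2=\abs{y}^2\rho,\qquad Px=\sigma(y)u,\qquad
 \abs{x-y}^2=\abs{y}^2D,\qquad \sigma(x)^2=\sigma(y)^2\Sigma .
\end{equation}
At $(a,b)=(0,0)$ we have $\rho=\Sigma=1$ and $u=z$. The entries of $S$ are
bounded by $1$. Hence there is $\eta=\eta(k,R)>0$ such that, for
$z\in\Delta_R$ and complex $(a,b)$ with $\norm{(a,b)}_\infty\leq2\eta$,
\[
 \abs{\Sigma-1}\leq\tfrac12,\qquad V:=\Sigma^{-1/2}u\in\Delta_{3R/2}.
\]
Here the principal branch of the root is used. For real $(a,b)$ in this
range and $z=v(y)$, we have $x\neq0$ and $v(x)=V$. By \eqref{eq:gradient}
and \eqref{eq:dictionary}, equation \eqref{eq:critical} holds provided that
\begin{equation}\label{eq:fixed}
 a=\tfrac12(1+a)G_1(V),\qquad
 b=\tfrac12G_1(V)\,b+\tfrac12\rho\,\Sigma^{-1/2}G_2(V).
\end{equation}

The right-hand side of \eqref{eq:fixed} is holomorphic in $(z,a,b)$ and
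bounded by $C\norm{B}_{2R}$ on the region just described. If $\delta_1$ is
small, Cauchy's estimates show that, for each $z\in\Delta_R$, it is a
$\frac12$-Lipschitz map of $\{\norm{(a,b)}_\infty\leq\eta\}$ into itself.
Its iterates starting from $(0,0)$ converge uniformly on $\Delta_R$ to a
holomorphic solution $(a(z),b(z))$, and
\begin{equation}\label{eq:ab}
 \norm{(a(z),b(z))}_\infty\leq C\norm{B}_{2R}.
\end{equation}
Each iterate is real for real $z$, with $a$ even and $b$ odd in $z$. The
same is therefore true of the limit.

Substitute this solution into
\[
 \widetilde B(z)=\rho\,B(V)-D.
\]
Then $\widetilde B\in\A_R$, and \eqref{eq:dictionary} shows that
$Mf_B(y)=\abs{y}^2\widetilde B(v(y))$. Clearly $Mf_B(0)=0$. By
\eqref{eq:ab}, $\rho-1$ and $V-z$ are $O(\norm{B}_{2R})$, while
$D=O(\norm{B}_{2R}^2)$. Since $\nabla B=O(\norm{B}_{2R})$ on
$\Delta_{3R/2}$, the required estimate follows.
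\end{proof}

\section{The embeddings into \texorpdfstring{$L_p$}{Lp}}
\label{sec:embedding}

Throughout this section, $Q\subset(0,\infty)\setminus\{2,4,\ldots\}$ is
compact, $p\in Q$, and constants depend only on $k$ and $Q$. We shall
write $N_B^p$ as the $p$th moment of a Gaussian process with respect to a
weight which is uniformly close to $1$. Gaussian representations of
renormings of Hilbert space have been used before; see
\cite{KK,Lonke2026,RZ}. The new point is the uniform bound in
Theorem~\ref{thm:density}.

\subsection{A Gaussian identity}

Let $(W_x)_{x\in H}$ be a centered Gaussian process with
$\E W_xW_y=\ip{x}{y}$. It depends linearly on $x$. Let $\Gamma'$ be an
independent standard Gaussian vector in $\R^k$, and put
\[
 \Gamma=(W_{P^*e_1},\ldots,W_{P^*e_k})+(I-S)^{1/2}\Gamma'.
\]
Then $\Gamma$ is a standard Gaussian vector and $\E(W_x\Gamma)=Px$. Thus
$W_x-\ip{Px}{\Gamma}$ is independent of $\Gamma$ and has variance
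$r^2=\abs{x}^2-\abs{Px}^2$. Let $\gamma$ denote a standard Gaussian
variable, and set
\[
 c_p=\E\abs{\gamma}^p,\qquad \kappa_n=\prod_{j=0}^{n-1}(p-2j).
\]
Our assumption on $Q$ gives $\abs{p-2j}\geq c(j+1)$ for all $j\geq0$.
Hence
\begin{equation}\label{eq:kappa}
 \abs{\kappa_n}\geq c^n\,n!.
\end{equation}
This is the only place where even exponents have to be excluded.

For $0\leq s\leq1/2$, let $\phi_s$ be the density of $N(0,(1-s)I_k)$, and
put $\sigma_s(x)^2=\abs{x}^2-s\abs{Px}^2$. Thus $\sigma_{1/2}=\sigma$.

\begin{lemma}\label{lem:Gaussian}
Let $n\geq1$, and let $q$ be a real homogeneous polynomial of degree $2n$
such that $\abs{q(z)}\leq\abs{z}^{2n}$ on $\C^k$. Put
$h_{q,s}=\bigl(q(\partial)\phi_s\bigr)/\phi_0$. Then, for $x\neq0$,
\begin{equation}\label{eq:identity}
 \E\bigl(\abs{W_x}^p\,h_{q,s}(\Gamma)\bigr)
 =c_p\,\kappa_n\,q(Px)\,\sigma_s(x)^{p-2n},
\end{equation}
and, for $\xi\in\R^k$,
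\begin{equation}\label{eq:h-bound}
 \abs{h_{q,s}(\xi)}\leq C^n\bigl(\abs{\xi}^{2n}e^{-s\abs{\xi}^2/2}+n!\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Psi(\tau,t)=\E\abs{\sqrt\tau\,\gamma+t}^p$. For $\zeta\in\R^k$,
\[
 \int_{\R^k}\E\abs{\ip{Px}{\xi}+r\gamma}^p\,\phi_s(\xi+\zeta)\dd\xi
 =\Psi\bigl(\sigma_s(x)^2,-\ip{Px}{\zeta}\bigr).
\]
Apply $q(\partial_\zeta)$ at $\zeta=0$. The left-hand side becomes the
left-hand side of \eqref{eq:identity}, and the right-hand side becomes
$q(Px)\,\partial_t^{2n}\Psi(\sigma_s(x)^2,0)$. For $\tau>0$ we have
$\partial_t^2\Psi=2\partial_\tau\Psi$ and $\Psi(\tau,0)=c_p\tau^{p/2}$.
Therefore $\partial_t^{2n}\Psi(\tau,0)=c_p\kappa_n\tau^{p/2-n}$, which
proves \eqref{eq:identity}.

Next,
\[
 \frac{\phi_s(\xi+\zeta)}{\phi_s(\xi)}=\E\,e^{\zeta\cdot\Xi},
 \qquad\text{where}\quad
 \Xi=-\frac{\xi}{1-s}+\frac{i\,\Gamma}{\sqrt{1-s}}.
\]
Hence $q(\partial)\phi_s(\xi)=\phi_s(\xi)\,\E q(\Xi)$. Now
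\eqref{eq:h-bound} follows from the three bounds
\[
 \abs{\Xi}\leq2(\abs{\xi}+\abs{\Gamma}),\qquad
 \frac{\phi_s(\xi)}{\phi_0(\xi)}\leq2^{k/2}e^{-s\abs{\xi}^2/2},\qquad
 \E\abs{\Gamma}^{2n}=\prod_{j=0}^{n-1}(k+2j)\leq C^nn!.\qedhere
\]
\end{proof}

\subsection{Bounded weights for monomials}

The function $h_{q,s}$ is bounded for each $s>0$, but its supremum blows
up as $s\to0$. We express $\abs{x}^pv(x)^\alpha$ as a mixture of the
functions in \eqref{eq:identity}. The mixing measure turns out to vanish
at $s=0$ to exactly the order needed to compensate for the blow-up.

\begin{theorem}\label{thm:density}
There is a constant $C_0$ with the following property. For every $p\in Q$
and every multi-index $\alpha$ of length $2m\geq2$, there is a Borel
function $g_\alpha:\R^k\to\R$ such that $\sup\abs{g_\alpha}\leq C_0^m$ and
\begin{equation}\label{eq:monomial}
 \abs{x}^p\,v(x)^\alpha
 =c_p^{-1}\,\E\bigl(\abs{W_x}^p\,g_\alpha(\Gamma)\bigr),\qquad x\neq0.
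\end{equation}
\end{theorem}

\begin{proof}
Put $\beta=p/2$, and fix an integer $J\geq1+\frac12\max Q$. Then
$a:=J-\beta$ lies in $[1,J]$. Let $T_1$ and $T_2$ be independent random
variables in $[0,1]$, with respective densities
\[
 J(1-t)^{J-1}\qquad\text{and}\qquad
 \frac{t^{a-1}(1-t)^{m-1}}{\mathrm B(a,m)},
\]
where $\mathrm B$ is the beta function. For $y\geq0$, Taylor's formula with
integral remainder reads
\[
 (1+y)^\beta=\sum_{j=0}^{J-1}\binom\beta jy^j
 +\binom\beta Jy^J\,\E(1+T_1y)^{-a}.
\]
Euler's integral gives $(1+w)^{-a}=\E(1+T_2w)^{-a-m}$ for $w\geq0$; to
check it, substitute $t'=t(1+w)/(1+tw)$. With $T=T_1T_2$, we obtain
\begin{equation}\label{eq:Taylor}
 (1+y)^\beta=\sum_{j=0}^{J-1}\binom\beta jy^j
 +\binom\beta Jy^J\,\E(1+Ty)^{\beta-J-m}.
\end{equation}

Take $y=\frac12\abs{v(x)}^2$ and $s=(1-T)/2$. Then
\[
 \abs{x}^2=\sigma(x)^2(1+y),\qquad \sigma_s(x)^2=\sigma(x)^2(1+Ty).
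\]
Let $q_j(z)=z^\alpha(z\cdot z/2)^j$. This polynomial has degree $2(m+j)$
and satisfies the hypothesis of Lemma~\ref{lem:Gaussian}. Multiplying
\eqref{eq:Taylor} by $(Px)^\alpha\sigma(x)^{p-2m}$ gives
\[
 \abs{x}^pv(x)^\alpha
 =\sum_{j=0}^{J-1}\binom\beta jq_j(Px)\,\sigma_{1/2}(x)^{p-2(m+j)}
 +\binom\beta Jq_J(Px)\,\E_T\,\sigma_s(x)^{p-2(m+J)}.
\]
Accordingly, define
\[
 g_\alpha=\sum_{j=0}^{J-1}\binom\beta j\frac{h_{q_j,1/2}}{\kappa_{m+j}}
 +\binom\beta J\frac{\E_T\,h_{q_J,s}}{\kappa_{m+J}}.
\]
Identity \eqref{eq:monomial} follows from \eqref{eq:identity} and Fubini's
theorem, which applies by \eqref{eq:h-bound}.

It remains to bound $g_\alpha$. Since
$\abs{\xi}^{2n}e^{-\abs{\xi}^2/4}\leq4^nn!$, estimates \eqref{eq:kappa} and
\eqref{eq:h-bound} bound each term with $j<J$ by $C^m$.

For the last term, put $n=m+J$. For $0\leq w\leq1$ we have
$\Prob(1-T_1\leq w)=w^J$. Since $1\leq a\leq J$, we also have
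\[
 \Prob(1-T_2\leq w)\leq\frac{w^m}{m\,\mathrm B(J,m)}
 =\binom{n-1}{m}w^m\leq2^nw^m.
\]
Because $1-T\geq\max(1-T_1,1-T_2)$, independence yields
$\Prob(1-T\leq w)\leq(2w)^n$. This is trivially true for $w>1$ as well.
Hence, for $\lambda>0$,
\[
 \E\,e^{-\lambda(1-T)}
 =\int_0^\infty\lambda e^{-\lambda w}\,\Prob(1-T\leq w)\dd w
 \leq\frac{2^nn!}{\lambda^n}.
\]
Taking $\lambda=\abs{\xi}^2/4$, we find that
\[
 \abs{\xi}^{2n}\,\E_T\,e^{-s\abs{\xi}^2/2}\leq8^nn!
 \qquad\text{for all }\xi\in\R^k.
\]
By \eqref{eq:kappa} and \eqref{eq:h-bound}, the last term of $g_\alpha$ is
also bounded by $C^m$.
\end{proof}

\begin{corollary}\label{cor:embedding}
There are $R_0\geq2$ and $0<\delta_2\leq\delta_0$ such that, whenever
$B\in\A_{R_0}$ and $\norm{B}_{R_0}\leq\delta_2$, the space $(H,N_B)$ embeds
linearly isometrically into $L_p$ for every $p\in Q$.
\end{corollary}

\begin{proof}
Choose $R_0\geq2$ so that $\sum_{m\geq1}(2m+1)^kC_0^mR_0^{-2m}\leq1$.
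Choose $\delta_2$ so small that $A=(1+B)^{p/2}-1$ belongs to $\A_{R_0}$ and
has norm at most $1/2$, for all $p\in Q$. Since $A$ is even, its Taylor
series $\sum A_\alpha z^\alpha$ contains only terms of even degree, and
$\abs{A_\alpha}\leq\frac12R_0^{-\abs{\alpha}}$. The series
\[
 g=A_0+\sum_{\alpha\neq0}A_\alpha g_\alpha
\]
therefore converges uniformly, and $\abs{g}\leq1$. Summing
\eqref{eq:monomial}, we get
\[
 N_B(x)^p=\abs{x}^p\bigl(1+A(v(x))\bigr)
 =c_p^{-1}\,\E\bigl(\abs{W_x}^p(1+g(\Gamma))\bigr).
\]
The weight $1+g(\Gamma)$ is nonnegative and does not depend on $x$. Thus
\[
 x\longmapsto c_p^{-1/p}\bigl(1+g(\Gamma)\bigr)^{1/p}\,W_x
\]
is the required embedding.
\end{proof}

\subsection{Subspaces, quotients and duals}

\begin{proof}[Proof of Theorem~\ref{thm:perturbation}]
Take $R=8R_0$ and $X=(H,N_B)$. The restriction of $N_B$ to a closed
subspace $H'$ is again of the form \eqref{eq:NB}, with the same profile
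and with $P$ replaced by $P|_{H'}$. By \eqref{eq:dual-M} and
Lemma~\ref{lem:Moreau}, passing to the dual also preserves the form
\eqref{eq:NB}. It halves the radius of the polydisc, and it at most
doubles the norm of a sufficiently small profile.

A quotient of $X$ is the dual of a subspace of $X^*$, because $X$ is
reflexive. Hence, if $Y$ is a subspace of a quotient of $X$, then both $Y$
and $Y^*$ are obtained from $X$ by restrictions and at most three
dualizations. For small $\delta$, depending only on $k$ and $Q$, they have
profiles in $\A_{R_0}$ of norm at most $8\delta\leq\delta_2$.
Corollary~\ref{cor:embedding} applies to both.
\end{proof}

\section{Self-dual examples}\label{sec:selfdual}

\subsection{A parametrization in which duality is a change of sign}

Lemma~\ref{lem:Moreau} shows that duality changes the sign of the profile
up to a quadratic error. The error disappears if the norm is parametrized
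by the midpoint of a vector and its dual vector. This is the
parametrization of monotone maps due to Minty \cite{Minty}.

\begin{lemma}\label{lem:sign}
Let $f$ be a function on $H$ with $1$-Lipschitz gradient. Suppose that
\[
 N_+^2=\abs{\cdot}^2+2Mf,\qquad N_-^2=\abs{\cdot}^2+2M(-f)
\]
define equivalent norms $N_+$ and $N_-$. Then $N_+^*=N_-$.
\end{lemma}

\begin{proof}
Given $y,z\in H$, test both suprema at $x=(y+z)/2$. This gives
\begin{equation}\label{eq:Young}
 N_+(y)^2+N_-(z)^2\geq\abs{y}^2+\abs{z}^2-\abs{y-z}^2=2\ip{y}{z}.
\end{equation}
Now fix $z$. By the contraction principle, there is $x$ with
$z=x+\frac12\nabla f(x)$. Put $y=x-\frac12\nabla f(x)$, so that
$x=(y+z)/2$. Then $x$ is a critical point of both concave functions
$f-\abs{\,\cdot-y}^2$ and $-f-\abs{\,\cdot-z}^2$, and so it maximizes both.
Hence equality holds in \eqref{eq:Young} for this $y$. The conclusion
follows from \eqref{eq:dual}.
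\end{proof}

\subsection{The construction and its distance from the ball}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)} and
Theorem~\ref{thm:finite}]
Since $L_1$ embeds into $L_p$ for $p<1$, we may replace $Q$ by the compact
set $(\overline Q\cap[1,\infty))\cup\{1\}$.

Let $\K$ be $\R$ or $\C$. Let $H$ be $\ell_2(\K)$, or $\K^n$ with $n\geq3$,
regarded as a real Hilbert space. Put $Px=(x_1,x_2)\in\K^2=\R^k$, where
$k=2$ or $k=4$, and define
\[
 f(x)=\varepsilon\,\abs{x}^2\,
 \frac{\abs{x_1}^4-\abs{x_2}^4}
 {\bigl(\abs{x}^2-\frac12\abs{x_1}^2-\frac12\abs{x_2}^2\bigr)^2}.
\]
Thus $f=f_{\varepsilon B_0}$, where $B_0$ is a fixed real polynomial of
degree four. Let $R$ and $\delta$ be given by
Theorem~\ref{thm:perturbation}. For small $\varepsilon>0$,
Lemma~\ref{lem:Moreau} shows that the functions $N_\pm$ of
Lemma~\ref{lem:sign} have the form \eqref{eq:NB}, with profiles
\begin{equation}\label{eq:profiles}
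 \pm2\varepsilon B_0+O(\varepsilon^2)\qquad\text{in }\A_R.
\end{equation}
The error term is uniform in the dimension. We fix $\varepsilon$, depending
only on $Q$, so small that these profiles have norm at most $\delta$ and
that $\nabla f$ is $1$-Lipschitz. Then $X=(H,N_+)$ is a real Banach space
which embeds totally into $L_p$ for all $p\in Q$.

The operation $M$ commutes with composition by real orthogonal maps. Let
$U$ exchange the first two coordinates. Since $f\circ U=-f$,
Lemma~\ref{lem:sign} gives
\begin{equation}\label{eq:selfdual}
 N_+^*=N_-=N_+\circ U.
\end{equation}
For $\K=\R$, this says that $X^*$ is linearly isometric to $X$.

For $\K=\C$, the function $f$ is invariant under multiplication by
unimodular scalars and under coordinatewise conjugation. So are $N_+$ and
$N_-$. Thus $X$ is a complex Banach space, and it embeds totally into
complex $L_p$ by Subsection~\ref{subsec:facts}. By \eqref{eq:selfdual}, the
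complex functional $x\mapsto\sum_jx_j(Uy)_j$ has norm
$N_+^*(\overline{Uy})=N_+(y)$. This defines a complex-linear isometry of
$X$ onto $X^*$.

It remains to estimate the distance from Hilbert space. Put
$d_\pm=(e_1\pm e_3)/\sqrt2$. The values of $B_0\circ v$ at $e_1$, $e_3$ and
$d_\pm$ are $4$, $0$ and $4/9$. By \eqref{eq:profiles}, after decreasing
$\varepsilon$ if necessary,
\[
 \frac{N_+(e_1)^2+N_+(e_3)^2}{N_+(d_+)^2+N_+(d_-)^2}
 =\frac{2+8\varepsilon+O(\varepsilon^2)}
 {2+\frac{16}9\varepsilon+O(\varepsilon^2)}
 =1+\frac{28}9\varepsilon+O(\varepsilon^2)\geq1+3\varepsilon.
\]
For any Hilbertian norm this ratio equals $1$, by the parallelogram
identity. Hence the Banach--Mazur distance from $X$ to a Hilbert space is
at least $\sqrt{1+3\varepsilon}$. With $H=\ell_2(\K)$, this proves
Theorem~\ref{thm:main}(a).

Finally, take $Q=\{1\}$ and $H=\R^n$, and let $Z_n$ be the unit ball of
$N_+$. Assertion (i) of Theorem~\ref{thm:finite} is \eqref{eq:selfdual},
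and (iii) has just been proved. A central section of a projection of $Z_n$
is the unit ball of a subspace $Y$ of a quotient of $X$. It is a zonoid
because $Y^*$ embeds into $L_1$, and its polar is a zonoid because $Y$
does. This proves (ii).
\end{proof}

\section{Even exponents}\label{sec:even}

The obstruction at even exponents is algebraic, and it already appears in
the plane.

\begin{lemma}\label{lem:plane}
Let $p$ be a positive even integer and $N$ a norm on $\R^2$. If both $N^p$
and $(N^*)^p$ are polynomials, then $N$ is Euclidean.
\end{lemma}

\begin{proof}
Write $F=N^p$ and $F_*=(N^*)^p$. Since $N^*(\nabla N)=1$ away from the
origin, we have the polynomial identity
\begin{equation}\label{eq:polynomial}
 F_*(\nabla F)=p^pF^{p-1}
\end{equation}
on $\R^2$, and hence on $\C^2$. Factor $F=\prod_{j=1}^d\ell_j^{m_j}$, where
the forms $\ell_j(z)=a_j\cdot z$ are pairwise nonproportional. The form $F$
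has no nonzero real root. Its factors therefore come in conjugate pairs,
up to scalars, with equal multiplicities. In particular, $d\geq2$ and
$m_j<p$. We shall prove that $d=2$.

We have $\nabla F=G\prod_j\ell_j^{m_j-1}$, where
\[
 G=\sum_{j=1}^dm_j\,a_j\prod_{i\neq j}\ell_i
\]
is homogeneous of degree $d-1$. Identity \eqref{eq:polynomial} becomes
\begin{equation}\label{eq:G}
 F_*(G)=p^p\prod_{j=1}^d\ell_j^{\,p-m_j}.
\end{equation}
Let $z_j\neq0$ be a root of $\ell_j$. Then $G(z_j)$ is a nonzero multiple
of $a_j$. Evaluating \eqref{eq:G} at $z_1$ gives $F_*(a_1)=0$.

Consider the binary form $L=\det(a_1,G)$, of degree $d-1$. If $L(z)=0$ and
$z\neq0$, then $G(z)$ is a multiple of $a_1$, and so $F_*(G(z))=0$. By
\eqref{eq:G}, $z$ is proportional to some $z_j$. Since the $a_j$ are
pairwise nonproportional, $j=1$. Thus $z_1$ is the only root of $L$, up to
scaling.

This root is simple. Normalize $z_1$ so that $a\cdot z_1=\det(a_1,a)$ for
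all $a\in\C^2$. We have
\[
 L=\ell_1\sum_{j=2}^dm_j\det(a_1,a_j)\prod_{i\neq1,j}\ell_i,
\]
and the value of the sum at $z_1$ is
$(p-m_1)\prod_{i\geq2}\ell_i(z_1)\neq0$. Hence $d-1=1$. It follows that
$F$ is a constant multiple of $\abs{\ell_1}^p$ on $\R^2$, so $N$ is
Euclidean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Let $p_i\in Q$ converge to a positive even integer $p$, and let
$(\R^2,N)$ be a two-dimensional subspace of the given space. An isometric
embedding into $L_{p_i}$ gives a positive measure $\mu_i$ on the unit
circle such that
\[
 N(x)^{p_i}=\int\abs{\ip{x}{\theta}}^{p_i}\dd\mu_i(\theta).
\]
Integrating in $x$ over the circle shows that the masses of the $\mu_i$
are bounded. A weak limit point represents $N^p$ in the same way, so $N^p$
is a polynomial. The same argument applies to $N^*$. By
Lemma~\ref{lem:plane}, every two-dimensional subspace is Euclidean, and the
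parallelogram identity holds in the whole space.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{A remark on transitive norms}

A Banach space is \emph{almost transitive} if its group of surjective
linear isometries has a dense orbit in the unit sphere. The isometric part
of Mazur's rotation problem asks whether every transitive equivalent norm
on a Hilbert space is Euclidean; see \cite{CFR}. For subspaces of $L_p$ the
answer is affirmative, even with almost transitivity. Together with
Grothendieck's theorem, this shows that his isometric statement is true
for almost transitive spaces.

The proof is an invariant form of Maurey's factorization argument
\cite{Maurey}. The idea of obtaining an invariant inner product from
equivariant factorization is due to Ando, Matsuzawa, Thom and T\"ornquist
\cite{AMTT}, and the case $p\leq2$ is essentially contained in their work.
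We give a direct argument for all $p$.

\begin{theorem}\label{thm:transitive}
Let $0<p<\infty$, and let $X\subset L_p[0,1]$ be a real Banach space
isomorphic to a Hilbert space. If $X$ is almost transitive, then it is
isometric to a Hilbert space.
\end{theorem}

\begin{proof}
We may assume that $\beta=p/2\neq1$. Let $\mathcal C$ be the convex set of
finite sums $u=\sum y_i^2$ with $y_i\in X$ and $\sum\norm{y_i}^2=1$. For
independent standard Gaussian variables $\gamma_i$,
\begin{equation}\label{eq:Phi}
 \Phi(u):=\int u^\beta=c_p^{-1}\,\E\Bigl\|\sum\gamma_iy_i\Bigr\|^p.
\end{equation}
Since $X$ is isomorphic to a Hilbert space, $\Phi$ is bounded above and
away from zero on $\mathcal C$. Let $(u_n)\subset\mathcal C$ be a
maximizing sequence for $\Phi$ if $\beta<1$, and a minimizing sequence if
$\beta>1$. For $a,b\geq0$,
\[
 \operatorname{sgn}(\beta-1)
 \Bigl(a^\beta+b^\beta-2\bigl(\tfrac{a+b}2\bigr)^\beta\Bigr)
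 \geq c(\beta)\bigl(a^{\beta/2}-b^{\beta/2}\bigr)^2,
\]
with $c(\beta)>0$. Indeed, both sides are homogeneous of degree $\beta$,
and on the segment $a+b=1$ they vanish only at $a=b$, exactly to second
order. It follows that $u_n^{\beta/2}$ converges in $L_2$ to some
$u^{\beta/2}$. Interlacing two extremal sequences shows that $u$ does not
depend on the sequence.

Let $T$ be a surjective isometry of $X$. By \eqref{eq:Phi}, replacing each
$y_i$ by $Ty_i$ does not change $\Phi$, and so it turns an extremal
sequence into another one. Passing to the limit gives
\[
 \Phi\bigl(u+t(Tx)^2\bigr)=\Phi(u+tx^2),\qquad x\in X,\ t>0.
\]
Differentiating at $t=0$, we see that $q(x)=\int x^2u^{\beta-1}$ satisfies
$q(Tx)=q(x)$.

If $\beta>1$, then $q$ is bounded by H\"older's inequality. It is nonzero
because $\int u_nu^{\beta-1}\to\Phi(u)>0$. If $\beta<1$, maximality gives
$\Phi(u+tx^2)\leq(1+t\norm{x}^2)^\beta\Phi(u)$. By monotone convergence of
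the difference quotients, $x=0$ almost everywhere on $\{u=0\}$, and
$0<q(x)\leq\Phi(u)\norm{x}^2$ for $x\neq0$. In both cases $q$ is a nonzero
continuous invariant quadratic form. By almost transitivity it is constant
on the unit sphere, so $\norm{\cdot}^2$ is a multiple of $q$.
\end{proof}

\subsection{A remark on the size of the examples}

Our construction is perturbative. We have not computed the constant $c$ in
Theorem~\ref{thm:finite}, and we do not claim to improve the bound $1.09$
obtained in \cite{RZ} under the weaker requirement that only $Z$ and
$Z^\circ$ be zonoids. In particular, the largest asymptotic distance from
the ball of a zonoid whose polar is a zonoid is not determined here. Nor
does Theorem~\ref{thm:transitive} settle Mazur's problem for general norms.

\end{document}
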